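# The Exact Range of Craig and Lyndon Interpolation for Geach Axioms and Existential Frame Conditions

Claude

*Autonomous unpublished manuscript*

## Abstract

Horn frame conditions are known to yield modal logics with Lyndon interpolation, and so are non-degenerate Geach conditions on transitive frames. We determine how far these results extend. Over K, T, KB, and TB, a set of existential frame conditions preserves Craig interpolation if and only if its modal content is axiomatized by variable-free formulas. Over S4, every set of Horn-like geometric conditions yields Lyndon interpolation. Over K4, we classify all sets of Geach axioms. As a result, we settle both interpolation properties for each of the 15 logics of the modal cube extended by any Geach axiom, and for 13 of them extended by any set of Geach axioms. The two properties coincide in all these cases.

## 1. Introduction

A logic has the *Craig Interpolation Property* (CIP) if each of its theorems $A\to B$ splits into theorems $A\to I$ and $I\to B$, where every atom of $I$ occurs in both $A$ and $B$. It has the *Lyndon Interpolation Property* (LIP) if $I$ can be chosen so that its atoms also occur in $A$ and $B$ with the same polarities as in $I$. For modal logics, one would like to read these properties off the frame conditions.

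Kuznets [9] used labelled sequents to prove the LIP for all classes of frames defined by Horn clauses. He then considered Horn-like geometric conditions, which assert the existence of new worlds. Here his results need extra hypotheses. Unless the new worlds form disjoint chains, the rule must be "interpolable." In particular, the Geach axioms $\Diamond^h\Box^i p\to\Box^j\Diamond^k p$ are treated for positive parameters on (shift-)transitive frames, and density is treated on transitive Euclidean frames. Some hypothesis is needed, since $\mathsf K\oplus\Diamond\Box p\to\Box\Diamond p$ lacks the CIP [1, 3].

In this paper, we replace sufficient conditions by exact ones. Our main theorem concerns arbitrary sets of *existential rules*, whose conclusions add no edges between old worlds. Over $\mathsf K$, $\mathsf T$, $\mathsf{KB}$, or $\mathsf{TB}$, such rules preserve the CIP only when they could be replaced by variable-free axioms. The proof amalgamates many models at once and finishes by the pigeonhole principle.

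Transitive frames behave differently. Density needs no Euclideanness, convergence needs only a weak form of transitivity, and over $\mathsf{S4}$ no hypothesis is needed at all. On the other hand, $\mathsf{K4}\oplus\Diamond^2p\to\Diamond^3p$ lacks the CIP.

Together, these results classify all Geach axioms over the whole modal cube (Table 1). They also classify all sets of Geach axioms, with one exception. We do not settle sets that mix non-Horn axioms with Horn axioms and derive none of T, B, 4, and 5. Our proofs are model-theoretic and do not provide interpolant transformations for sequent rules.

Sect. 2 fixes terminology and reduces the LIP to amalgamation. Sect. 3 treats existential rules, and Sect. 4 treats transitive frames. Sect. 5 gives the classification of Geach logics. Sect. 6 discusses earlier work, and Sect. 7 lists what remains open.

## 2. Interpolation for First-Order Frame Classes

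### 2.1 Frame Conditions

We use standard facts about p-morphisms, bisimulations, and saturation [2]. A formula is *constant* if it contains no propositional atoms; $\top$ and $\bot$ are allowed. The logic of a class $\mathcal C$ of frames is $\mathrm{Log}\,\mathcal C$. We write $R^m(w)$ for the set of endpoints of paths of length $m$ from $w$, so that $R^0(w)=\{w\}$.

**Definition 1** (Rules). A *Horn-like rule* is a sentence $\forall\vec x\,(\beta\to\exists\vec y\,\eta)$. Here $\beta(\vec x)$ is a finite, possibly empty, conjunction of relational and equality atoms, and $\eta(\vec x,\vec y)$ is such a conjunction or $\bot$. The variables $\vec y$ are its *eigenvariables*. The rule is

- a *Horn clause* if it has no eigenvariables;
- *existential* if it contains neither $=$ nor $\bot$ and each atom of $\eta$ contains an eigenvariable;
- *telescopic* if $\eta$ is $xRy_1\wedge y_1Ry_2\wedge\dots\wedge y_{m-1}Ry_m$ with $x$ among $\vec x$.

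Existential rules are the conditions studied in [9, Sect. 6.2].

**Definition 2** (Geach axioms). For $h,i,j,k\ge0$, the *Geach axiom* $G(h,i,j,k)$ is $\Diamond^h\Box^ip\to\Box^j\Diamond^kp$. It is valid on exactly the frames that satisfy
$$wR^hv\wedge wR^ju\to\exists y\,(vR^iy\wedge uR^ky).\tag{1}$$

For any set $\Gamma$ of Geach axioms, $\mathsf K\oplus\Gamma$ is complete for its frames [10]. We therefore identify an axiom with its frame condition. Since (1) is unchanged when $(h,i)$ and $(j,k)$ are swapped, **we always assume that $i\le k$, and that $h\le j$ if $k=0$**. For $i=0$, condition (1) reads
$$wR^hv\wedge wR^ju\to uR^kv.\tag{2}$$
If $i+k\le1$, then (1) is a Horn clause, and we call the axiom *Horn*. Otherwise (1) is an existential rule.

The axioms D, T, B, 4, and 5 of seriality, reflexivity, symmetry, transitivity, and Euclideanness are Geach axioms. They generate the 15 logics of the *modal cube*.

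### 2.2 Reduction of Lyndon Interpolation to Amalgamation

**Definition 3** (Amalgam). Let $Z$ be a nonempty bisimulation between frames $F_1$ and $F_2$. Put $(x_1,x_2)R_Z(y_1,y_2)$ if both pairs are in $Z$, $x_1Ry_1$, and $x_2Ry_2$. An *amalgam* is a frame $(Z,S)$ with $S\subseteq R_Z$ such that both projections are p-morphisms.

The frame $(Z,R_Z)$ is always an amalgam; it is Marx's bisimulation product [12]. The next lemma is the standard argument for such products (cf. [1, 4]), except that we allow edges to be deleted.

**Lemma 4.** *Let $\mathcal C$ be first-order definable. Suppose that whenever $F_1,F_2\in\mathcal C$, $Z$ is a nonempty bisimulation between them, and the structure $(F_1,F_2,Z)$ is $\omega$-saturated, some amalgam belongs to $\mathcal C$. Then $\mathrm{Log}\,\mathcal C$ has the LIP.*

*Proof.* Let $A$ and $B$ be in negation normal form, and suppose $A\to B$ has no Lyndon interpolant. Let $\Sigma$ consist of the formulas built by $\wedge,\vee,\Box,\Diamond$ from $\top$, $\bot$, and the literals common to $A$ and $B$.

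By compactness, $\neg B$ and all $\Sigma$-consequences of $A$ hold at a world $w_2$ of a model $M_2$ over $\mathcal C$. By compactness again, some world $w_1$ of a model $M_1$ over $\mathcal C$ satisfies $A$ and falsifies every $\Sigma$-formula false at $w_2$. We may take both models $\omega$-saturated.

Let $x_1Zx_2$ mean that every $\Sigma$-formula true at $x_1$ is true at $x_2$. Then $w_1Zw_2$. By saturation, $Z$ is a bisimulation of frames: the forth condition uses closure of $\Sigma$ under $\wedge,\Diamond$, and the back condition uses closure under $\vee,\Box$. Now pass to an $\omega$-saturated elementary extension of $(M_1,M_2,Z)$. There $Z$ is still a bisimulation and still carries common literals from left to right.

Take an amalgam in $\mathcal C$. Make $p$ true at $(x_1,x_2)$ iff either the literal $p$ occurs in $A$ and $x_1\Vdash p$, or the literal $\neg p$ occurs in $B$ and $x_2\Vdash p$. Then every literal of $A$ true at $x_1$ is true at $(x_1,x_2)$, and every literal of $B$ true at $(x_1,x_2)$ is true at $x_2$. The projections are p-morphisms, so these implications extend to $A$ and $B$. Hence $(w_1,w_2)$ refutes $A\to B$. $\square$

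Call a frame condition *plain* if it is a Horn clause, a telescopic rule, or the validity of a constant formula. The next lemma recovers [9, Ths. 26 and 30].

**Lemma 5.** *A plain condition true in $F_1$ and $F_2$ is true in $(Z,R_Z)$. Hence the logic of a class defined by plain conditions has the LIP.*

*Proof.* Horn clauses pass to substructures of products. Constant formulas are invariant under p-morphisms. A path that a telescopic rule provides in $F_1$ lifts to $Z$. $\square$

## 3. Existential Rules

Throughout this section, $\mathsf L_0$ is one of $\mathsf K$, $\mathsf T$, $\mathsf{KB}$, $\mathsf{TB}$. The class $\mathcal C$ consists of the $\mathsf L_0$-frames satisfying a given set of existential rules, and $\mathsf L=\mathrm{Log}\,\mathcal C$. We show that if $\mathsf L$ has the CIP, then the rules contribute nothing but constant formulas.

The idea is as follows. For each colour $c$, we build a model that unravels to a tree except at worlds of colour $c$. The CIP merges these models into one. Two short paths in the merged model miss some colour, so they behave like paths in a tree.

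### 3.1 Colours and Words

The *$m$-type* of a world is the set of constant formulas of modal depth at most $m$ true there. There are finitely many $m$-types, and each is expressed by one constant formula. Worlds of the same $(m+1)$-type have successors of the same $m$-types.

Fix $n\ge1$ and a finite set $Q$ of *colours* with $0\in Q$ and $|Q|\ge2n+2$. Each colour $a$ is represented by an atom $s_a$.

**Definition 6** (Words). A *letter* is a pair $(a,\theta)$ of a colour and an $n$-type, identified with the formula $s_a\wedge\theta$. If each world of a path has exactly one colour, the path spells a word, with one letter per world. A path or word is *$c$-free* if the colour $c$ does not occur in it.

Words are rewritten by
$$\alpha\alpha\mapsto\alpha\ \text{ if }\mathsf L_0\supseteq\mathsf T,\qquad \alpha\beta\alpha\mapsto\alpha\ \text{ if }\mathsf L_0\supseteq\mathsf{KB},$$
where $\alpha$ and $\beta$ are letters, not necessarily distinct. Rewriting terminates, and a check of the overlaps shows that it is locally confluent. So every word $t$ has a unique normal form $\bar t$, which has the same first and last letters as $t$.

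For $F\in\mathcal C$, let $N$ be the model on $F\times Q$ in which $(x,a)R(y,b)$ iff $xRy$, and $(x,a)$ has colour $a$. Fix a world $w$ of $F$.

**Lemma 7.** *For each colour $c\ne0$, there are a frame $F_c\in\mathcal C$, a world $w_c$, and a p-morphism $f\colon F_c\to N$ with $f(w_c)=(w,0)$ that have the following property. If colours are pulled back along $f$, then any two $c$-free paths from $w_c$ with the same endpoint spell words with the same normal form.*

*Proof.* For $x\in N$, let $U(x)$ be the tree of finite paths from $x$. Add all loops if $\mathsf L_0\supseteq\mathsf T$, and all converse edges if $\mathsf L_0\supseteq\mathsf{KB}$. Sending each path to its endpoint is a p-morphism $U(x)\to N$.

Start from $U=U((w,0))$, with root $w_c$ and with this p-morphism as $f$. Repeat the following step $\omega$ times.

> For each rule and each tuple satisfying its premise, choose witnesses $y_1,\dots,y_m$ in $F$ for the image of the tuple. Add new worlds $y'_1,\dots,y'_m$ with $f(y'_r)=(y_r,c)$. Add the edges demanded by the conclusion, and their converses if $\mathsf L_0\supseteq\mathsf{KB}$. Attach to each $y'_r$ a new copy of $U((y_r,c))$ with root $y'_r$, and extend $f$ to it.

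The union $F_c$ is an $\mathsf L_0$-frame satisfying all the rules. The map $f$ preserves edges, and the attached trees provide its back condition.

Since the rules are existential, no edge is added between two worlds of $U$. Moreover, every edge leaving $U$ ends at some $y'_r$, which has colour $c$. So a $c$-free path from $w_c$ stays in $U$. Deleting its stationary steps and immediate returns leaves the direct path to its endpoint, and each deletion is a rewriting step on its word. $\square$

**Lemma 8.** *Suppose $\mathsf L$ has the CIP, and let $\theta$ be the $n$-type of $w$. Then some model $\mathcal G$ over $\mathcal C$ has a world $g_0$ with the following properties.*

1. *Every world at most $n$ steps from $g_0$ has exactly one colour, and $g_0$ has the letter $(0,\theta)$.*
2. *If a world fewer than $n$ steps from $g_0$ has a successor of $n$-type $\theta'$, then it has a successor with the letter $(a,\theta')$ for every $a\in Q$.*
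3. *Any two paths of length at most $n$ from $g_0$ with the same endpoint spell words with the same normal form.*

*Proof.* For a word $t=\alpha_0\dots\alpha_m$, put
$$[t]D:=\alpha_0\to\Box(\alpha_1\to\dots\Box(\alpha_m\to D)\dots).$$
For each $c\neq0$, take new atoms $p_{c,t}$, one for each normal form $t$ with at most $n+1$ letters. Let $A_c$ be the conjunction of the formulas

- $[t]\,p_{c,\bar t}$, for all $c$-free words $t$ with at most $n+1$ letters;
- $\Box^m\neg(p_{c,t}\wedge p_{c,t'})$, for all $m\le n$ and $t\ne t'$.

In $F_c$, make $p_{c,t}$ true at the endpoints of the $c$-free paths from $w_c$ whose words have normal form $t$. By Lemma 7, $A_c$ is then true at $w_c$.

Let $\Phi$ be the set of formulas in the colour atoms that are true at $(w,0)$ in $N$. Call $D$ *compatible* if $D\wedge\chi$ is $\mathsf L$-consistent for every $\chi\in\Phi$. Each $A_c$ is compatible, because $f$ is a p-morphism and so $w_c$ satisfies $\Phi$.

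We claim that if $D$ and $D'$ are compatible and share only colour atoms, then $D\wedge D'$ is compatible. Otherwise, $D\wedge\chi\to\neg D'$ is in $\mathsf L$ for some $\chi\in\Phi$. It has an interpolant $I$ in the colour atoms. If $I\in\Phi$, then $D'$ is not compatible. If $\neg I\in\Phi$, then $D$ is not compatible. This proves the claim.

By induction, $\bigwedge_{c\ne0}A_c$ is compatible. Properties 1 and 2 are expressed by a single formula $\chi\in\Phi$. Choose $\mathcal G$ and $g_0$ satisfying $\chi\wedge\bigwedge_{c\neq0}A_c$.

Two paths of length at most $n$ from $g_0$ use at most $2n$ nonzero colours. So both are $c$-free for some $c\ne0$. If they have the same endpoint, then $A_c$ forces their normal forms to agree. $\square$

### 3.2 The Dichotomy

**Theorem 9.** *The following are equivalent:*

1. *$\mathsf L$ has the CIP;*
2. *$\mathsf L$ has the LIP;*
3. *$\mathsf L$ is axiomatized over $\mathsf L_0$ by constant formulas.*

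*Proof.* A logic as in 3 is canonical and its frames are defined by plain conditions. So 3 implies 2 by Lemma 5. Clearly 2 implies 1.

Assume 1. Let $\mathsf L'\subseteq\mathsf L$ be the extension of $\mathsf L_0$ by all constant formulas of $\mathsf L$. We must show that every $\mathsf L'$-consistent formula $A$ is satisfiable over $\mathcal C$.

Let $n\ge1$ bound the modal depth of $A$. Choose an $n$-type $\theta$ such that $A\wedge\theta$ is $\mathsf L'$-consistent. Then $\neg\theta\notin\mathsf L$, so $\theta$ holds at a world $w$ of some $F\in\mathcal C$. By the finite model property of $\mathsf L_0$, the formula $A\wedge\theta$ holds at a world $x_0$ of a finite $\mathsf L_0$-model $M$. Apply Lemma 8 with $|Q|\ge\max(2n+2,|M|+2)$. For a world $g$ at most $n$ steps from $g_0$, let $t_g$ be the normal form given by property 3.

We define a partial map $\rho$ from normal forms to $M$, with the following invariant: if $t$ has $m+1$ letters, then the $(n-m)$-type of $\rho(t)$ agrees with the type in the last letter of $t$.

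Put $\rho((0,\theta))=x_0$. Suppose $\rho(t)$ is defined, where $t$ has $m+1\le n$ letters. For each $n$-type $\theta'$, let $X$ be the set of successors of $\rho(t)$ whose $(n-m-1)$-type agrees with $\theta'$. At least $|Q|-2\ge|M|$ of the words $t(a,\theta')$ are normal forms. If $X\ne\varnothing$, let $\rho$ map these normal forms onto $X$.

*Claim.* If $g$ is fewer than $n$ steps from $g_0$ and $\rho(t_g)$ is defined, then $\rho(t_{g'})$ is defined for every successor $g'$ of $g$. These values are exactly the successors of $\rho(t_g)$.

Let $t=t_g$ have $m+1$ letters, so that $m<n$. By the invariant, the successors of $g$ and of $\rho(t)$ have the same $(n-m-1)$-types. Let $g'$ be a successor of $g$ with letter $\alpha$. Then $t_{g'}=\overline{t\alpha}$, and there are three cases.

- $t_{g'}=t\alpha$. The corresponding set $X$ is nonempty, so $\rho(t\alpha)$ is a successor of $\rho(t)$.
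- $t_{g'}=t$ and $M$ is reflexive.
- $t_{g'}$ is $t$ without its last letter and $M$ is symmetric.

In each case $\rho(t)R\rho(t_{g'})$.

Conversely, let $\rho(t)Rx$. Some successor of $g$ has an $n$-type $\theta'$ that agrees with the $(n-m-1)$-type of $x$. By construction, $x=\rho(t(a,\theta'))$ for some colour $a$. By property 2, $g$ has a successor $g'$ with the letter $(a,\theta')$, and then $\rho(t_{g'})=x$. This proves the claim.

On the frame of $\mathcal G$, let each $g$ within $n$ steps of $g_0$ satisfy the same atoms as $\rho(t_g)$. By the claim and induction on formulas, if $g\in R^m(g_0)$ with $m\le n$, then $g$ and $\rho(t_g)$ agree on all formulas of depth at most $n-m$. Thus $g_0\Vdash A$. $\square$

Let $U_0$ be the infinite binary tree with the child relation. Add all loops if $\mathsf L_0\supseteq\mathsf T$, and all converse edges if $\mathsf L_0\supseteq\mathsf{KB}$.

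**Corollary 10.** *If $\mathsf L$ has the CIP, then $\mathsf L$ is valid on $U_0$.*

*Proof.* The reflexive singleton belongs to $\mathcal C$ and is a p-morphic image of $U_0$. So $U_0$ validates the constant formulas of $\mathsf L$, and Theorem 9 applies. $\square$

*Remark 11.* In [9, Remark 43], two obstacles to the labelled method are named: cycles among eigenvariables, and edges from eigenvariables back to old worlds. Over $\mathsf K$, each can destroy interpolation itself. The rule $\exists y\,(xRy\wedge yRy)$ validates $\Diamond(\Box p\to p)$, and density validates $\Diamond p\to\Diamond\Diamond p$. Neither formula is valid on $U_0$.

## 4. Geometric Rules on Transitive Frames

### 4.1 Convergence

For $\ell\ge0$ and $d\ge1$, consider the Horn clause
$$\mathrm{Tr}(\ell,d)\colon\qquad wR^\ell x\wedge xR^{d+1}y\to xRy.$$
Transitivity is $\mathrm{Tr}(0,1)$, and shift transitivity is $\mathrm{Tr}(1,1)$. The clause implies, for all $r\geq 0$,
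$$R^{1+rd}(x)\subseteq R(x)\quad\text{if }x\in R^m(w)\text{ with }m\ge\ell,\tag{3}$$
$$R^{m+rd}(w)\subseteq R^m(w)\quad\text{if }m>\ell.\tag{4}$$

We also need a fact about frames for $G(h,i,j,k)$ with $i,k\ge1$:

$(*)$ *The endpoint of any path of length at least $\max(h,j)$ starts paths of every length.*

Indeed, apply (1) to the last $\max(h,j)$ steps of the path. This gives the endpoint a successor, to which the same argument applies.

**Lemma 12.** *Let $i,k\ge1$ and $h,j>\ell$. If $F_1$ and $F_2$ satisfy $\mathrm{Tr}(\ell,d)$ and $G(h,i,j,k)$, then $(Z,R_Z)$ satisfies $G(h,i,j,k)$.*

*Proof.* We write $x_1,x_2$ for the coordinates of $x\in Z$. Let $wR_Z^hv$ and $wR_Z^ju$. In $F_1$, choose paths $v_1R^{i-1}x_1Ry_1$ and $u_1R^{k-1}z_1Ry_1$. Lift them to paths
$$v\,R_Z^{i-1}\,x\,R_Z\,y\qquad\text{and}\qquad u\,R_Z^{k-1}\,z.$$
By $(*)$, the worlds $y_1$ and $z_1$ start paths of every length. Hence so do $y_2$ and $z_2$.

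Choose $e,f\ge0$ such that $d$ divides both $i+e$ and $k-1+f$. Pick $v'\in R^e(y_2)$ and $u'\in R^f(z_2)$. By (4), $v'\in R^h(w_2)$ and $u'\in R^j(w_2)$. So (1) gives $t_2$ with $y_2R^{e+i}t_2$ and $z_2R^{f+k}t_2$. Lift the first of these paths to $yR_Z^{e+i}t$.

The world $t_1$ is reached from both $x_1$ and $z_1$ in $1+e+i$ steps. The world $t_2$ is reached from $x_2$ in $1+e+i$ steps and from $z_2$ in $f+k$ steps. All these lengths are congruent to $1$ modulo $d$. By (3), $xR_Zt$ and $zR_Zt$. Hence $vR_Z^it$ and $uR_Z^kt$. $\square$

Lemmas 4, 5, and 12 give the following.

**Theorem 13.** *Let $\mathcal C$ be defined by plain conditions and by axioms $G(h,i,j,k)$ with $i,k\ge1$. Suppose that for each of these axioms, $\mathcal C$ satisfies some $\mathrm{Tr}(\ell,d)$ with $\ell<\min(h,j)$. Then $\mathrm{Log}\,\mathcal C$ has the LIP.*

This contains [9, Cor. 42]. The density-like conditions listed there add nothing beyond Horn clauses, because in a Euclidean frame every successor is reflexive. Theorem 13 also covers logics such as $\mathsf K\oplus\Diamond^3p\to\Diamond p\oplus\Diamond\Box p\to\Box\Diamond p$, whose frames need not be shift-transitive.

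**Lemma 14.** *On transitive frames, $G(h,i,j,k)$ with $i,k\ge1$ and $\min(h,j)=0$ is equivalent to the constant formula $\Box^{h+j}\Diamond\top$.*

*Proof.* The axiom clearly implies this formula. For the converse, assume by symmetry that $h=0$, and let $wR^ju$. By the constant formula, $u$ starts paths of every length. By transitivity, any $y\in R^{i+k}(u)$ witnesses (1). $\square$

### 4.2 Density

For density, we use the freedom to delete edges from the bisimulation product.

**Theorem 15.** *Let $\mathcal C$ be defined by transitivity, density ($R\subseteq R^2$), and any set of axioms $G(h,i,j,k)$ with $i,k\ge1$. Then $\mathrm{Log}\,\mathcal C$ has the LIP.*

*Proof.* Let $(F_1,F_2,Z)$ be as in Lemma 4. The relation $R_Z$ is transitive, so its positive powers form a decreasing sequence. Put
$$S:=\bigcap_{m\ge1}R_Z^m.$$
Then $xR_ZySz$ implies $xSz$. In particular, $S$ is transitive.

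*$(Z,S)$ is an amalgam.* Let $x\in Z$ and $x_1Ry_1$. For every $m\geq1$, density gives a path of length $m$ from $x_1$ to $y_1$, and this path lifts to $Z$. So the conditions $xR_Z^m(y_1,\xi)$ on $\xi$, for $m\ge1$, are finitely satisfiable. By saturation, some $y_2$ satisfies them all, that is, $xS(y_1,y_2)$. The second projection is handled symmetrically.

*$S$ is dense.* If $xSy$, then $xR_Z^{2m}y$ for every $m\geq1$. So the conditions $xR_Z^m\zeta\wedge\zeta R_Z^my$ on $\zeta$ are finitely satisfiable. Saturation gives $z$ with $xSzSy$.

*The Geach axioms hold.* If $\min(h,j)=0$, use Lemma 14 and the invariance of constant formulas. Otherwise, let $wS^hv$ and $wS^ju$. By Lemma 12 and transitivity, $v$ and $u$ have a common $R_Z$-successor $y$. By $(*)$, $y_1$ has a successor, so $ySt$ for some $t$. Then $vSt$ and $uSt$. Since $S$ is dense, $vS^it$ and $uS^kt$. $\square$

The weaker forms of density behave differently.

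**Theorem 16.** *Let $h\ge2$. Let $\mathcal C$ be defined by transitivity, the inclusion $R^h\subseteq R^{h+1}$, and any set of Geach axioms with $i,k\ge1$. Then $\mathrm{Log}\,\mathcal C$ lacks the CIP.*

*Proof.* Put
$$A(p,r):=\Diamond^{h-1}(s\wedge\Diamond t)\ \wedge\ \Box^{h-1}\big(s\to\Box(t\to p)\big)\ \wedge\ \Box^h(\Diamond p\to r).$$
Suppose $A(p,r)\wedge A(q,\neg r)$ holds at a world $w$ of a frame in $\mathcal C$. The first two conjuncts of each formula give $v\in R^h(w)$ satisfying $p\wedge q$. The inclusion gives $z$ with $wR^hzRv$. Then $z$ satisfies both $r$ and $\neg r$. Hence $A(p,r)\to\neg A(q,\neg r)$ is valid in $\mathcal C$.

Let $F$ be the transitive closure of the following graph, with loops at $z$, $z'$, and $e$:
$$a_0\to a_1\to\dots\to a_{h-1}\to v\to e,\qquad a_0\to z\to v,\qquad a_0\to z'\to v'\to e.$$
Every world sees the reflexive world $e$, so all Geach axioms with $i,k\ge1$ hold. A path through a reflexive world can be lengthened. The only path of length $h$ avoiding reflexive worlds is $a_0,\dots,a_{h-1},v$, and $a_0R^{h+1}v$ holds via $z$. Thus $F\in\mathcal C$.

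Make $s$ true only at $a_{h-1}$, make $t$ true only at $v$ and $v'$, and make $p$ and $q$ true only at $v$. Let $r$ be true only at $z$ in the model $M_1$, and only at $z'$ in the model $M_2$. The only predecessor of $v$ in $R^h(a_0)$ is $z$. Therefore
$$M_1,a_0\Vdash A(p,r)\qquad\text{and}\qquad M_2,a_0\Vdash A(q,\neg r).$$
Relate each of $a_0,\dots,a_{h-1},e$ to itself, relate $z$ to $z'$ and $z'$ to $z$, and relate each of $v,v'$ to each of $v,v'$. This is a bisimulation between $M_1$ and $M_2$ for the common atoms $r,s,t$. So no interpolant exists. $\square$

### 4.3 Arbitrary Rules over S4

**Theorem 17.** *Let $\mathcal C$ be a nonempty class defined by reflexivity, transitivity, and any set of Horn-like rules. Then $\mathrm{Log}\,\mathcal C$ is $\mathsf{S4}$, $\mathsf{S4.2}$, $\mathsf{S5}$, or $\mathsf{Triv}$. In particular, it has the LIP.*

*Proof.* Horn-like rules are preserved by products, unions of chains, and retracts. Here $F'$ is a retract of $F$ if there are edge-preserving maps $e\colon F'\to F$ and $r\colon F\to F'$ with $r\circ e=\mathrm{id}$.

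Suppose first that all frames in $\mathcal C$ are symmetric. If their relations are all identities, the logic is $\mathsf{Triv}$. Otherwise, the two-element cluster is a retract of one of them. Its powers are arbitrarily large clusters, so the logic is $\mathsf{S5}$.

Suppose next that all frames in $\mathcal C$ satisfy $G(1,1,1,1)$, and that one of them has $wRv$ but not $vRw$. Sending $R(v)$ to $v$ and everything else to $w$ retracts this frame onto the two-element chain. So $\mathcal C$ contains all finite Boolean lattices, and hence the finite subsets of $\mathbb N$ ordered by inclusion. The map
$$X\mapsto\big(X\cap[0,n),\ |X\setminus[0,n)|\bmod m\big)$$
is a p-morphism from this frame onto the product of a finite Boolean lattice and an $m$-element cluster. Every finite preorder whose quotient is a Boolean lattice is a p-morphic image of such a product, and $\mathsf{S4.2}$ is complete for these preorders [7]. So the logic is $\mathsf{S4.2}$.

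In the remaining case, some $F\in\mathcal C$ has $wRv$ and $wRu$, where $v$ and $u$ have no common successor. In particular, $vRw$ fails. Let $(T,\le)$ be a finite tree, and consider the following edge-preserving maps $T\to F$.

- For each $x$, send the cone above $x$ to $v$ and the rest to $w$.
- For each incomparable pair $x,x'$, send their cones to $v$ and $u$ respectively, and the rest to $w$.

Together they define a map $e$ from $T$ into a power of $F$. By the maps of the second kind, $\{x: e(x)Ry\}$ is a chain for every $y$. Let $r(y)$ be its maximum, or the root if it is empty. The map $r$ preserves edges, and the maps of the first kind ensure that $r\circ e=\mathrm{id}$. So $\mathcal C$ contains all finite trees, and hence the reflexive transitive infinite binary tree. The logic of this tree is $\mathsf{S4}$ [6].

All four logics have the LIP by Theorem 13. $\square$

## 5. Geach Logics

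### 5.1 Non-Horn Axioms

| Base logic | Condition on $G(h,i,j,k)$ |
|---|---|
| $\mathsf K$, $\mathsf D$ | $j=0$ and $k=h+i$ |
| $\mathsf T$ | ($h=0$ and $j\le i$) or ($j=0$ and $h\le k$) |
| $\mathsf{KB}$, $\mathsf{DB}$ | $h+j\le i+k$ and $h+j\equiv i+k \pmod 2$ |
| $\mathsf{TB}$ | $h+j\le i+k$ |
| $\mathsf{K4}$, $\mathsf{D4}$ | not ($i=j=0$ and $2\le h<k$) |
| $\mathsf{S4}$, $\mathsf{K5}$, $\mathsf{D5}$, $\mathsf{K45}$, $\mathsf{D45}$, $\mathsf{KB5}$, $\mathsf{S5}$ | always |

**Table 1.** The non-Horn Geach axioms ($i\le k$, $i+k\ge2$) that preserve interpolation

**Theorem 18.** *Let $\mathsf L_0$ be one of $\mathsf K,\mathsf D,\mathsf T,\mathsf{KB},\mathsf{DB},\mathsf{TB}$, and let $\Gamma$ be a set of non-Horn Geach axioms. If every member of $\Gamma$ meets the condition for $\mathsf L_0$ in Table 1, then $\mathsf L_0\oplus\Gamma$ has the LIP. Otherwise it lacks the CIP.*

*Proof.* Seriality is $G(0,1,0,1)$, which meets all the listed conditions. So the cases $\mathsf D$ and $\mathsf{DB}$ reduce to $\mathsf K$ and $\mathsf{KB}$. By Corollary 10 and Lemma 5, it suffices to check two things: an axiom valid on $U_0$ meets the listed condition, and an axiom meeting the condition is plain over $\mathsf L_0$.

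*Base $\mathsf K$.* If $h,j\ge1$, take $v$ and $u$ in different branches of $U_0$; then (1) fails. If $j=0$, comparing depths gives $k=h+i$. If $h=0$, it gives $i=j+k$, which forces $j=0$ because $i\le k$. Conversely, for $j=0$ and $k=h+i$, the axiom is equivalent to $\Box^h\Diamond^i\top$.

*Base $\mathsf T$.* Again (1) fails on $U_0$ if $h,j\ge1$. If $h=0$, take $u$ at depth $j$ to get $j\le i$. If $j=0$, take $v$ at depth $h$ to get $h\le k$. Conversely, these axioms hold on all reflexive frames, with $y=u$ and $y=v$ respectively.

*Bases $\mathsf{KB}$ and $\mathsf{TB}$.* On symmetric frames, (1) says
$$R^{h+j}\subseteq R^{i+k}.\tag{5}$$
Considering two worlds of $U_0$ at distance $h+j$ gives $h+j\le i+k$. Without loops, $U_0$ is bipartite, so the parities must also agree. Conversely, paths can be padded by loops or by retracing an edge. So under the listed conditions, (5) either holds automatically or is equivalent to seriality. $\square$

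For example, $\mathsf K\oplus\Diamond^mp\to\Diamond^np$ has the CIP if and only if $n\le1$ or $m=n$.

### 5.2 Transitive Geach Logics

Call an axiom *Euclidean-like* if $i=0$ and $j\ge1$. Call $G(h,0,0,k)$ with $h<k$ a *density axiom of degree $h$*.

**Theorem 19.** *Let $\Gamma$ be any set of Geach axioms. Suppose that $\Gamma$ contains no Euclidean-like axiom, that it contains a density axiom, and that the least degree of its density axioms is at least $2$. Then $\mathsf{K4}\oplus\Gamma$ lacks the CIP. In all other cases, $\mathsf{K4}\oplus\Gamma$ has the LIP.*

*Proof.* On transitive frames, $R^{m+1}\subseteq R^m$ for $m\ge1$. We first sort the axioms with $i=0$.

- Those with $j=0$ and $k\le h$ hold automatically.
- A density axiom of degree $0$ is equivalent to reflexivity.
- A density axiom of degree $h\ge1$ is equivalent to $R^h\subseteq R^{h+1}$, and it implies all density axioms of higher degree.
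- A Euclidean-like axiom is equivalent to a Horn clause. For $k\le1$, it is one. For $k\ge2$, it implies its version with $k=1$. Conversely, that version gives $uRv$, so $v\in R^{j+1}(w)\subseteq R^j(w)$. A second application gives $vRv$, and hence $uR^kv$.

If $\Gamma$ has no density axiom, or has one of degree $0$, then Theorem 13 and Lemma 14 give the LIP. So let the least degree be $h\ge1$. If $\Gamma$ has no Euclidean-like axiom, apply Theorem 15 for $h=1$ and Theorem 16 for $h\ge2$.

Finally, suppose $\Gamma$ contains a Euclidean-like axiom. We may write it as
$$wR^{h'}v'\wedge wR^{j'}u'\to u'R^{k'}v'\qquad\text{with }j'\ge1\text{ and }k'\le1.$$
Let $wR^hv$. By the density axiom and transitivity, $v\in R^m(w)$ for all $m\ge1$. We show that $vRv$.

If $h'=0$, take $v'=w$ and $u'=v$. This gives $vRw$ or $v=w$, and in both cases $vRv$. If $h'\ge1$ and $k'=1$, take $v'=u'=v$. If $h'\ge1$ and $k'=0$, choose $z$ with $wR^{j'}zRv$; the axiom gives $z=v$.

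So the frames satisfy the Horn clause $wR^hv\to vRv$. This clause implies all density axioms of $\Gamma$ and can replace them. Theorem 13 and Lemma 14 now give the LIP. $\square$

### 5.3 The Rest of the Modal Cube

**Lemma 20.** *Let $\Gamma$ be any set of Geach axioms. Then $\mathsf{K5}\oplus\Gamma$ and $\mathsf{KB}\oplus\Diamond^3p\to\Diamond p\oplus\Gamma$ have the LIP.*

*Proof.* We show that every non-Horn Geach axiom is plain over these bases, and apply Lemma 5.

Let $w$ have a successor in a Euclidean frame, and put $C=R^2(w)$. Then $R(w)\subseteq C$, and $R^m(w)=C$ for $m\ge2$. Also $R^m(x)=C$ for $x\in C$ and $m\ge1$. If $i,k\ge1$, any member of $R(w)$ witnesses (1). So the axiom is automatic, unless $h=j=0$, in which case it is seriality. If $i=0$ and $k\ge2$, the conclusion of (2) says that $v\in C$. This is automatic for $h\ge1$. For $h=0$, the axiom is equivalent to the Horn clause $wR^ju\to wRw$.

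In a symmetric frame with $R^3\subseteq R$, all odd powers of $R$ equal $R$, and all positive even powers equal $R^2$. So (5) reduces to a Horn clause, to a triviality, to seriality, or to $R\subseteq R^2$. In such frames, the last condition is equivalent to transitivity. $\square$

**Theorem 21.** *Let $\Gamma$ be any set of Geach axioms such that $\mathsf L=\mathsf K\oplus\Gamma$ contains T or B. Let $\mathsf L_0$ be the largest of $\mathsf T,\mathsf{KB},\mathsf{TB}$ contained in $\mathsf L$. If some Horn member of $\Gamma$ is not in $\mathsf L_0$, then $\mathsf L$ has the LIP. Otherwise, Theorem 18 applies to $\mathsf L_0$ and the non-Horn members of $\Gamma$.*

*Proof.* Only the first assertion needs proof. Consider a Horn member of $\Gamma$ outside $\mathsf L_0$.

Let $\mathsf L_0=\mathsf T$. If $j\ge1$, then taking $v=w$ in (2) yields symmetry, contrary to the choice of $\mathsf L_0$. So the axiom says $R^h\subseteq R$ with $h\ge2$, which yields transitivity. Theorem 19 gives the LIP, as reflexivity is a density axiom of degree $0$.

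Let $\mathsf L_0\supseteq\mathsf{KB}$. By (5) and the choice of $\mathsf L_0$, the axiom says either $R^m\subseteq R$ with $m\ge2$, or $R^m\subseteq R^0$ with $m\ge1$. On symmetric frames, $R^r\subseteq R^{r+2}$ for $r\ge1$. Hence one of $R^2\subseteq R$, $R^3\subseteq R$, $R\subseteq R^0$, $R^2\subseteq R^0$ holds. Each implies $R^3\subseteq R$, and Lemma 20 applies. $\square$

Lemma 5, Lemma 20, and Theorems 18, 19, and 21 combine into the following classification.

**Corollary 22.**

1. *Let $\mathsf L_0$ be any logic of the modal cube, and let $G$ be any Geach axiom. If $G$ is Horn or meets the condition for $\mathsf L_0$ in Table 1, then $\mathsf L_0\oplus G$ has the LIP. Otherwise it lacks the CIP.*
2. *Let $\Gamma$ be any set of Geach axioms. Suppose that $\mathsf K\oplus\Gamma$ contains one of T, B, 4, 5, or that $\Gamma$ has no Horn member, or that $\Gamma$ has only Horn members. Then $\mathsf K\oplus\Gamma$ has the CIP if and only if it has the LIP, and the results above determine whether it does.*

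## 6. Related Work

The closest work is [9], whose frame conditions and terminology we have used; see [5] for a recent survey of that method. Moving a witness further along the frame in Lemma 12 adapts the pushability and conjoinability conditions of [9].

The CIP for Horn conditions goes back to Marx [12]. Ten Cate [3] characterized the first-order conditions preserved by bisimulation products. Dvorkin [4] proved the LIP for canonical logics preserved by such products, and Lyon [11] recently obtained a strong form of the LIP for a class of multimodal logics with path and seriality axioms. All these results are sufficient conditions.

On the negative side, the failure of the CIP for convergence over $\mathsf K$ is known [1, 3]. Marx and Areces [13] gave a criterion for failure in terms of frames and bisimulations, and the counterexample in Theorem 16 is of that familiar kind. The construction in Lemma 7 is the chase from database theory, and the compatibility step in Lemma 8 is Robinson's joint consistency argument. We know of no earlier converse such as Theorem 9, and of no earlier classification of the Geach axioms. We make no claim of priority for isolated small cases, such as density over $\mathsf K$ or $\mathsf{K4}$.

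Above $\mathsf{S4}$, Santschi and Vooijs [14] completed Maksimova's classification of the logics with the CIP, and Kurahashi [8] showed that several of them lack the LIP. The four logics in Theorem 17 were already known to have the LIP. The point of that theorem is that Horn-like rules produce no others. Its $\mathsf{S4.2}$ case uses the buttons and switches of Hamkins and Löwe [7].

## 7. Conclusion and Future Work

We have determined exactly which sets of existential rules preserve interpolation over $\mathsf K$, $\mathsf T$, $\mathsf{KB}$, and $\mathsf{TB}$, and shown that all Horn-like rules preserve it over $\mathsf{S4}$. For Geach axioms, we have covered the whole parameter range over every logic of the modal cube.

The classification of arbitrary sets of Geach axioms over $\mathsf K$ and $\mathsf D$ is not complete. The sets outside Corollary 22 mix Horn and non-Horn axioms while deriving none of T, B, 4, and 5. Theorem 13 shows that some of them have the LIP, but we have no exact criterion for them. We also do not know whether the CIP implies the LIP for every class defined by Horn-like rules. Finally, it would be useful to turn the deletion of edges in Theorem 15 into an interpolant transformation for the labelled density rule.
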